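# An Ω(kn log(1/ε)) communication lower bound for approximate maximum matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of an $n$-vertex graph are partitioned among $k$ sites, and a coordinator must report an $\alpha$-approximate maximum matching. Huang, Radunović, Vojnović and Zhang proved that this needs $\Omega(\alpha^2kn)$ bits. We prove that for $\alpha=1-\varepsilon$ it needs $\Omega(kn\log\min\{1/\varepsilon,n/k\})$ bits, even for bipartite graphs, with constant error and any number of rounds. In general graphs, merely deciding whether a perfect matching exists needs $\Omega(kn\log(n/k))$ bits. In particular, the two-party randomized complexity of that problem is $\Omega(n\log n)$. Finally, for $\alpha\le1/2$ we determine the complexity up to a constant factor.

## 1. Introduction

### The model

The edges of a simple graph $G$ on $n$ known vertices are partitioned among $k$ sites, where $2\le k\le n$. A coordinator with no input has a private link to each site. At each step it picks a link and sends or requests one bit. A site's reply depends only on its edges, the public coins and the history of its own link. The cost of a protocol is the worst-case total number of bits. Protocols may err with probability $1/4$.

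Let $\nu=\nu(G)$ be the size of a maximum matching. Let $R_\alpha(n,k)$ be the least cost at which the coordinator can output a matching of size at least $\alpha\nu$. This is the problem DMR of [HRVZ]. Let $R^{\rm bip}_\alpha(n,k)\le R_\alpha(n,k)$ be the same quantity for bipartite graphs with a known bipartition. Logarithms are base 2.

### Previous results

The best previous lower bound is the main theorem of [HRVZ]: for all $0<\alpha\le1$ and $2\le k\le n$,
$$R^{\rm bip}_\alpha(n,k)=\Omega(\alpha^2kn).\tag{1}$$
For $\alpha\le1/2$, the same paper gives the upper bound $O((\alpha^2kn+\alpha n+k)\log n)$.

Blikstad et al. [BBEMN] find an exact bipartite maximum matching with $O(n\log^2n)$ OR queries. Each query can be simulated with $O(k)$ bits, so $R_1^{\rm bip}(n,k)=O(kn\log^2n)$. For general graphs, the best two-party upper bound is $\tilde O(n^{3/2})$; see [CJSY].

For deciding perfect matching or counting connected components, the known two-party lower bounds are $\Omega(n\log n)$ for deterministic protocols [HMT] and $\Omega(n)$ for randomized ones. The known randomized $k$-site bounds do not exceed order $kn$ [PVZ, WZ, BEOPV]. Zhang [Z] recently proved two-party connectivity lower bounds of $\Omega(n\log\min\{1/\delta,n\})$ for error $\delta$, and $\Omega((n\log n)/r)$ for $r$ rounds. Neither is superlinear for constant error and unrestricted rounds.

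### New results

Throughout, $\Lambda_0$ is a sufficiently large absolute constant and $\gamma>0$ is any fixed constant.

**Theorem 1.** Let $\varepsilon\ge0$ and $\Lambda=\min\{1/\varepsilon,\,n/k\}$. If $\Lambda\ge\Lambda_0$, then
$$R^{\rm bip}_{1-\varepsilon}(n,k)=\Omega(kn\log\Lambda).$$

Together with (1), this gives, for all $0<\alpha\le1$ and $2\le k\le n$,
$$R^{\rm bip}_\alpha(n,k)=\Omega\!\left(\alpha^2kn\,\log\Big(2\min\Big\{\frac1{1-\alpha},\frac nk\Big\}\Big)\right).$$
For exact matching with $k\le n^{1-\gamma}$, the lower bound rises from $\Omega(kn+n\log n)$ to $\Omega(kn\log n)$. Here the old term $n\log n$ is just the length of the output.

The next theorem concerns computing the size of the matching without reporting it. The paper [HRVZ] asks about approximating this size; we treat the exact case.

**Theorem 2.** If $n/k\ge\Lambda_0$, each of the following needs $\Omega(kn\log(n/k))$ bits:

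- deciding whether a general graph has a perfect matching ($n$ even), and hence computing $\nu(G)$;
- computing the number of connected components.

To my knowledge, these are the first superlinear constant-error lower bounds for these problems with unrestricted rounds, even for $k=2$. For components and $k\le n^{1-\gamma}$ the bound is tight, since each site can send a spanning forest.

The last theorem closes the logarithmic gap left in [HRVZ].

**Theorem 3.**

(a) For $1/n\le\alpha\le1/2$, $\;R_\alpha(n,k)=\Theta(\alpha^2kn+\alpha n\log n+k)$.

(b) For $0<\varepsilon\le1/2$, $\;R^{\rm bip}_{1-\varepsilon}(n,k)=O(\varepsilon^{-3}kn+\varepsilon^{-1}n\log n)$.

Thus, for $\log n\le k=o(n)$ and $\alpha\ge1/2$, bipartite matching costs $O(kn)$ bits if and only if $\alpha$ is bounded away from 1.

**Scope.** Our hard instances are edge partitions, as in the definition of DMR, whereas (1) also holds for left-vertex partitions. Theorem 1 gains nothing over (1) when $k=\Theta(n)$. For exact bipartite matching with $k\le n^{1-\gamma}$, a gap of $\log n$ remains. Theorem 2 does not settle the decision problems of connectivity or bipartite perfect matching.

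### Method and credits

We first show that a protocol of small information cost cannot reliably exclude a single swap in a color-preserving matching (Lemma 4). We then build graphs in which almost every hidden swap must be found.

The proofs use several known ideas:

- conditioning to obtain product distributions [R, BJKS];
- the direct-sum embedding of [BBCR];
- charging communication link by link [PVZ, HRVZ, BEOPV];
- the principle that solving many copies forces small error on each [MWY];
- comparison with inputs that have one extra witness, in the spirit of [GW].

Theorem 3(a) combines the site sampling of [HRVZ] with vertex hashing as in [AKLY]. Theorem 3(b) adapts auction algorithms [DNO, ALT]. Apart from textbook facts, the only result used without proof is (1). It is not used for Theorems 1 and 2.

## 2. A two-party lemma

Let $m=L^2$, and let $U,V$ be disjoint sets of size $m$. A coloring $y:U\cup V\to[L]$ is *balanced* if each color occurs $L$ times on each side. Consider pairs $(x,y)$ in which $y$ is balanced and $x:U\to V$ is a bijection, viewed as a perfect matching.

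- The pair is *clean* if every edge of $x$ is monochromatic.
- It is a *swap of type $\{c,c'\}$* if exactly two edges are bichromatic, with (left, right) colors $(c,c')$ and $(c',c)$.

Let $\mu_0$ be uniform on clean pairs and $\mu_1$ uniform on swaps. The group $\Gamma=\mathrm{Sym}(U)\times\mathrm{Sym}(V)\times\mathrm{Sym}([L])$ is transitive on each of these two sets. In particular, $y$ is uniform under both distributions. Under $\mu_1$, the type is uniform given $y$.

A *channel* produces a random variable $\Pi$ with
$$\Pr[\Pi=\pi\mid x,y]=A_\pi(x)B_\pi(y),\qquad A_\pi,B_\pi\ge0.$$
We write $\Pr_b$ and $\mathbb E_b$ when $(X,Y)\sim\mu_b$. The channel's information cost is
$$\mathrm{IC}=I(X;\Pi\mid Y)+I(Y;\Pi\mid X),\qquad (X,Y)\sim\mu_0.$$

**Lemma 4.** Let $L$ be sufficiently large and $\mathrm{IC}\le10^{-3}m\log L$. If a set $\mathcal E$ satisfies $\Pr_0[\Pi\in\mathcal E]\ge1/10$, then $\Pr_1[\Pi\in\mathcal E]\ge L^{-1/4}$.

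**Proof.** Put $t=10^{-3}\log L$ and let $(X,Y)\sim\mu_0$.

*Step 1: product sets.* For $S\subseteq U$, let $D_S$ consist of $X|_S$ and the colors of all vertices outside $S\cup X(S)$. It determines two sets:

- $\mathcal X_S$, the bijections that agree with $X$ on $S$ and whose other edges are monochromatic under $Y$;
- $\mathcal Y_S$, the balanced colorings that agree with $Y$ outside $S\cup X(S)$ and make every edge of $X|_S$ monochromatic.

The clean pairs with this value of $D_S$ are exactly those in $\mathcal X_S\times\mathcal Y_S$. So $X$ and $Y$ are independent given $D_S$. Since $D_S$ is a function of $(X,Y)$,
$$I(X;\Pi\mid D_S)\le I(X;\Pi\mid Y,D_S)\le I(X;\Pi\mid Y)\le tm.$$
Likewise $I(Y;\Pi\mid D_S)\le tm$.

*Step 2: information per vertex.* If $(\xi_1,\dots,\xi_s)$ is a uniform arrangement of a multiset with multiplicities $s_c$, then
$$\sum_iH(\xi_i)-H(\xi_1,\dots,\xi_s)=\log\frac{s^s\prod_c s_c!}{s!\prod_c s_c^{s_c}}\le s\log e.$$
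Given $D_S$, the sequence $(Y(u))_{u\in S}$ is such an arrangement. The sequence $(X(u))_{u\notin S}$ consists of independent such arrangements, one for each color. By subadditivity of entropy conditioned on $\Pi$, each of
$$\sum_{u\notin S}I(X(u);\Pi\mid D_S),\qquad \sum_{u\in S}I(Y(u);\Pi\mid D_S)\tag{2}$$
is at most $(t+\log e)m$.

*Step 3: producing a swap.* Independently of everything else, choose $u\in U$ uniformly and then a uniform subset $S\subseteq U\setminus\{u\}$. Put $S'=S\cup\{u\}$, $v=X(u)$, $c=Y(u)$ and $D=(u,S,D_S,D_{S'})$. Then
$$\mathcal X_{S'}=\{x\in\mathcal X_S:x(u)=v\},\qquad \mathcal Y_S=\{y\in\mathcal Y_{S'}:y(u)=c\}.$$
Given $D$, the pair $(X,Y)$ is uniform on $\mathcal X_{S'}\times\mathcal Y_S$.

Every pair $(x,y)$ in
$$(\mathcal X_S\setminus\mathcal X_{S'})\times(\mathcal Y_{S'}\setminus\mathcal Y_S)\tag{3}$$
is a swap. Indeed, $y$ gives $u$ and $v$ a common color $c'\ne c$, while $x$ matches each of them to a vertex of color $c$. All other edges are monochromatic.

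Restrict the uniform distribution on $\mathcal X_S\times\mathcal Y_{S'}$ to the set (3), without renormalizing, and average over $D$. The result is a $\Gamma$-invariant measure on swaps of mass at most 1. It is therefore at most $\mu_1$ pointwise.

For each $\pi$, let $a$ and $a_0$ be the averages of $A_\pi$ over $\mathcal X_S$ and $\mathcal X_{S'}$. Let $b$ and $b_0$ be the averages of $B_\pi$ over $\mathcal Y_{S'}$ and $\mathcal Y_S$. Put $p_A=|\mathcal X_{S'}|/|\mathcal X_S|$ and $p_B=|\mathcal Y_S|/|\mathcal Y_{S'}|$. Since $\Pr[\Pi=\pi\mid D]=a_0b_0$,
$$\begin{aligned}\Pr\nolimits_1[\Pi\in\mathcal E]&\ge\mathbb E_D\sum_{\pi\in\mathcal E}(a-p_Aa_0)(b-p_Bb_0)\\&\ge\mathbb E_0\Big[\mathbf 1_{\Pi\in\mathcal E}\Big(\frac a{a_0}-p_A\Big)\Big(\frac b{b_0}-p_B\Big)\Big].\end{aligned}\tag{4}$$
All factors here are nonnegative.

*Step 4: estimating the factors.* We have $\Pr[\Pi=\pi\mid u,S,D_S]=ab_0$, and each pair $(u,S)$ has probability $2/(m2^m)$. So (2) gives
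$$\mathbb E_0\log(a_0/a)=I(X(u);\Pi\mid u,S,D_S)\le2(t+\log e).$$
Write $\log^+z=\max\{\log z,0\}$. Since $\log^+z\le z$ and $\mathbb E_0[a/a_0]\le1$, it follows that $\mathbb E_0\log^+(a_0/a)\le2t+4$.

Similarly, $\Pr[\Pi=\pi\mid u,S,D_{S'}]=a_0b$. The second sum in (2), applied to $S'$, gives $\mathbb E_0\log^+(b_0/b)\le2t+4$.

Let $\theta=2^{-40(2t+4)}=2^{-160}L^{-0.08}$. By Markov's inequality, each of $a/a_0$ and $b/b_0$ is below $\theta$ with probability at most $1/40$.

Next, $1/p_A$ is the number of vertices of color $c$ in $U\setminus S$. It is distributed as $1+\mathrm{Bin}(L-1,1/2)$, so $\mathbb Ep_A\le2/L$. The number $p_B$ is the fraction of $S'$ that has color $c$. Its mean given $|S|$ is at most $1/(|S|+1)+1/L$, so $\mathbb Ep_B\le2/m+1/L\le2/L$.

With probability at least $1/20$, we have $\Pi\in\mathcal E$ and both ratios are at least $\theta$. The product in (4) is then at least $\theta^2-p_A-p_B$. Hence
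$$\Pr\nolimits_1[\Pi\in\mathcal E]\ge\theta^2/20-4/L\ge L^{-1/4}$$
for large $L$. ∎

## 3. The hard distribution

Let $\Lambda_0\le\Lambda\le n/k$, $L=\lfloor\Lambda^{1/16}\rfloor$ and $m=L^2$. Choose a prime $q$ with $n/(24m)\le q\le n/(12m)$. Since $L$ is large, $q\ge\max\{k,L^{13}\}$.

The *core* vertices are $[4m]\times\mathbb Z_q$. Those with first coordinate at most $2m$ are left vertices, and the others are right vertices. Each side has $N=2mq\le n/6$ core vertices.

Site $i\in[k-1]$ owns the $q$ *cells*
$$\{(a,b+ia):a\in[4m]\},\qquad b\in\mathbb Z_q.$$
The cells of one site partition the core. Any two cells share at most one vertex. There are $Q=(k-1)q$ cells in all, and $Qm\ge kn/48$. Fix a linear order on them.

A *marking* $Z$ is a set of cells, each of which may carry a prescribed type. The distribution $\mathcal D_Z$ is generated as follows.

1. Give each core vertex $v$ an independent uniform color $\chi(v)\in[L]$.
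2. Call a cell *good* if every color occurs at least $L$ times on each of its sides. In each good cell $j$, choose $L$ random vertices of each color on each side. Call the chosen set $K_j$ and put $Y_j=\chi|_{K_j}$. Identify $K_j$ with $U\cup V$, preserving a fixed vertex order on each side.
3. In each good cell $j$, draw a matching $X_j$ from $\mu_0(\cdot\mid Y_j)$ if $j\notin Z$. If $j\in Z$, draw it from $\mu_1(\cdot\mid Y_j)$, conditioned on the prescribed type if there is one. Give $X_j$ to the owner of $j$.

All choices use fresh randomness. In a bad cell, $K_j,X_j,Y_j$ are empty. By the Chernoff bound, a cell is bad with probability $\eta\le2Le^{-L/4}$. By symmetry, $Y_j$ is a uniform balanced coloring given any nonempty $K_j$. The data of different cells of one site are independent.

Site $k$ will hold a graph $G_k(Z,\chi)$ in which every edge has an endpoint outside the core. So the sites' edge sets are disjoint.

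### Reduction to one cell

Fix a deterministic protocol of cost
$$C\le10^{-7}kn\log L.\tag{5}$$
Let $\Pi_i$ be the history of link $i$. It has a prefix-free encoding of length $3|\Pi_i|+1$. Hence $\sum_iH(\Pi_i)\le3C+k$ under any input distribution.

Let $Z$ be a random marking whose underlying set is a uniform set of $w\le Q/2$ cells. Let $J$ be a uniform cell outside $Z$. Consider two experiments.

- In **experiment 0**, the core data come from $\mathcal D_Z$.
- In **experiment 1**, they come from $\mathcal D_{Z+J}$, with no type prescribed for $J$.

In both experiments, site $k$ holds $G_k(Z,\chi)$. Let $O$ be a bit determined by $Z,J,\chi$ and the protocol's output. Let $i$ be the owner of $J$, and put
$$P=(Z,J,K^i,X_{<J},Y_{>J}),\qquad\Sigma=(P,\Pi_i,O).$$
Here $K^i$ lists the sets $K_j$ of site $i$. Subscripts such as $<J$ range only over the cells of the site that owns $J$.

**Lemma 5.** Condition on $J$ being good. In experiment $b$, we have $(X_J,Y_J)\sim\mu_b$. The variable $\Sigma$ is produced from this pair by a channel that does not depend on $b$ and has $\mathrm{IC}\le10^{-3}m\log L-4$.

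**Proof.** The pair $(X_J,Y_J)$ has law $\mu_b$ and is independent of $P$. The law of $P$ does not depend on $b$.

Fix $P=p$, $X_J=x$ and $Y_J=y$. The only remaining randomness in site $i$'s input is $X_{>J}$, which is drawn from $Y_{>J}$ with fresh randomness. It is independent of $\chi$ and of the other inputs, whose joint law depends only on $p$ and $y$. By the rectangle property of protocols, for $\sigma=(p,\pi,o)$,
$$\Pr[\Sigma=\sigma\mid x,y]=\Pr[P=p]\,A_\sigma(x)B_\sigma(y).\tag{6}$$
Here $A_\sigma(x)$ is the conditional probability that site $i$'s input is consistent with $\pi$. The factor $B_\sigma(y)$ is the conditional probability that the other inputs are consistent with $\pi$ and that the resulting bit is $o$. The constant $\Pr[P=p]$ can be absorbed into either factor, so this is a channel.

For the information cost, work in experiment 0 and fix $Z$, a site $i$ and $K^i$. The pairs $(X_j,Y_j)$ of that site are independent. Writing $X^i,Y^i$ for their full lists, we get
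$$\begin{aligned}I(X_j;\Pi_i\mid X_{<j},Y_{\ge j})&\le I(X_j;\Pi_i\mid X_{<j},Y^i),\\ I(Y_j;\Pi_i\mid X_{\le j},Y_{>j})&\le I(Y_j;\Pi_i\mid X^i,Y_{>j}).\end{aligned}$$
Sum over $j$ and average over $Z$ and $K^i$. By the chain rule, each line contributes at most $H(\Pi_i)$.

Choosing $J$ and conditioning on its being good gives each term weight at most $1/((Q-w)(1-\eta))\le4/Q$. The bit $O$ adds at most 2 to the cost. Thus
$$\mathrm{IC}\le8(3C+k)/Q+2.$$
The claim follows from (5) and $Qm\ge kn/48$. ∎

## 4. Proof of Theorem 1

Take $\Lambda=\min\{1/\varepsilon,n/k\}$, so that $\varepsilon\le L^{-16}$. Put $w=\lfloor q/L^8\rfloor$ and $\Delta=w/L^3\ge1$. Give the cells of $Z$ independent uniform types. Call a good marked cell *planted*. A planted cell of type $\{c<c'\}$ contains exactly one *rising* edge, with left color $c$ and right color $c'$.

**The graph of site $k$.** Let $s$ be the number of planted cells of $Z$. Let $\ell_c$ count those whose lower color is $c$, and $h_c$ those whose higher color is $c$. Let $U_c$ and $V_c$ be the left and right core vertices of color $c$.

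For each $c$, add $|V_c|+\ell_c$ new left vertices and $|U_c|+h_c$ new right vertices, all of color $c$. The new vertices are allocated in a fixed order. Site $k$ holds every monochromatic left–right pair with at least one new endpoint.

Each side now has $2N+s\le3N\le n/2$ colored vertices. All other vertices are isolated. The graph is bipartite, with a bipartition fixed in advance.

Say that an output *hits* a cell if it contains a bichromatic pair with both ends in that cell. Let $\kappa$ be the number of intersecting pairs of cells in $Z$.

**Lemma 6.** In experiment 0, every $(1-\varepsilon)$-approximate matching $M$ hits all but at most $L(\kappa+3\varepsilon N)$ planted cells.

**Proof.** We first show that $\nu\ge2N+s-\kappa$. Choose at least $s-\kappa$ pairwise disjoint planted cells and take their rising edges. Suppose these cover $\ell'_c\le\ell_c$ vertices of $U_c$ and $h'_c\le h_c$ vertices of $V_c$.

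Match the other core vertices of color $c$ to new vertices. This leaves $\ell_c+h'_c$ new left vertices and $h_c+\ell'_c$ new right vertices of color $c$. Among them we match $\ell'_c+h'_c$ more pairs. Color $c$ then contributes $|U_c|+|V_c|$ edges, which proves the bound on $\nu$.

Consequently $M$ leaves at most $d=\kappa+3\varepsilon N$ colored vertices uncovered on each side. The sum of the colors on the right, minus the sum on the left, is
$$\sum_c c\,(h_c-\ell_c)=\sum_{\text{planted cells}}(c'-c).$$
Uncovered vertices contribute at most $Ld$ to this difference. Monochromatic edges of $M$ contribute zero. The bichromatic edges of $M$ in a hit cell contribute at most that cell's value $c'-c$. So the values of the unhit planted cells sum to at most $Ld$. Each value is at least 1. ∎

Suppose a protocol satisfying (5) exists. Fix its coins so that it succeeds with probability at least $3/4$ in experiment 0. Define $O=1$ when both of the following hold:

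- the output hits all but at most $\Delta$ planted cells of $Z$;
- the output does not hit $J$.

**In experiment 0, $O=1$ is likely.** A cell meets at most $4m(k-2)$ other cells. So two distinct random cells meet with probability at most $4m/q$, and
$$\mathbb E\kappa\le2mw^2/q\le2w/L^6.$$
Also $3\varepsilon N\le6q/L^{14}\le12w/L^6$. By Markov's inequality, $L(\kappa+3\varepsilon N)>\Delta$ has probability at most $14/L^2$.

A correct output cannot hit $J$, because all graph edges inside $J$ are monochromatic. Lemma 6 therefore gives
$$\Pr\nolimits_0[O=1\mid J\text{ good}]\ge3/4-14/L^2-\eta\ge1/10.\tag{7}$$

**In experiment 1, $O=1$ is unlikely.** Generate this experiment in a different order. Choose a uniform set $W$ of $w+1$ cells with independent uniform types. Draw the core data from $\mathcal D_W$. Only then choose $J\in W$ uniformly and set $Z=W-J$.

Fix $W$ and the core data. For good $J$, the input of site $k$ depends on $J$ only through its type, and the other inputs do not depend on $J$. So all good choices of $J$ of a given type $\tau$ produce the same output $M_\tau$.

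Suppose one of these choices has $O=1$. Then $M_\tau$ misses at most $\Delta+1$ planted cells of $W$. Every good $J$ of type $\tau$ with $O=1$ is one of these missed cells. Summing over types,
$$\Pr\nolimits_1[O=1\mid J\text{ good}]\le\frac1{1-\eta}\binom L2\frac{\Delta+1}{w+1}\le\frac2L.$$

By (7) and Lemmas 4 and 5, this probability is at least $L^{-1/4}$, a contradiction. Hence $C>10^{-7}kn\log L=\Omega(kn\log\Lambda)$. ∎

## 5. Proof of Theorem 2

A decision protocol does not name the swaps it finds. We replace that information with weights obtained from Lemma 4 by duality.

**Lemma 7.** Let $L$ be sufficiently large. Let a channel have $\mathrm{IC}\le10^{-3}m\log L-4$, and let $\mathcal E$ be a set of its outputs. There are functions $r_\pi(x,y)\in[0,L^{1/4}]$, zero for $\pi\notin\mathcal E$, such that
$$\sum_y\mu_1(x,y)B_\pi(y)r_\pi(x,y)\le\sum_y\mu_0(x,y)B_\pi(y)\quad\text{for all }\pi,x,\tag{8}$$
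$$\sum_x\mu_1(x,y)A_\pi(x)r_\pi(x,y)\le\sum_x\mu_0(x,y)A_\pi(x)\quad\text{for all }\pi,y,\tag{9}$$
and
$$\Pr\nolimits_0[\Pi\in\mathcal E]-1/10\le\mathbb E_1r_\Pi(X,Y)\le1.$$

**Proof.** Fix $\pi\in\mathcal E$ and put $p_b(x,y)=\mu_b(x,y)A_\pi(x)B_\pi(y)$. Build a network with these arcs:

- from the source to $x$, with capacity $\sum_yp_0(x,y)$;
- from $x$ to $y$, with capacity $L^{1/4}p_1(x,y)$;
- from $y$ to the sink, with capacity $\sum_xp_0(x,y)$.

Take a maximum flow $\varphi$. Set $r_\pi=\varphi/p_1$ where $p_1>0$, and $r_\pi=0$ elsewhere. The capacity constraints give the range of $r_\pi$, inequalities (8) and (9), and $\mathbb E_1r_\Pi\le1$.

In a minimum cut, let $\mathcal X^\pi$ be the set of $x$ on the source side and $\mathcal Y^\pi$ the set of $y$ on the sink side. Let $\mathcal F$ be the event that $\Pi\in\mathcal E$, $X\in\mathcal X^\Pi$ and $Y\in\mathcal Y^\Pi$. Summing the max-flow min-cut identity over $\pi$ gives
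$$\mathbb E_1r_\Pi\ge\Pr\nolimits_0[\Pi\in\mathcal E]-\Pr\nolimits_0[\mathcal F]+L^{1/4}\Pr\nolimits_1[\mathcal F].$$

Appending the two membership bits to $\Pi$ gives a channel whose cost is larger by at most 4. By Lemma 4, either $\Pr_0[\mathcal F]<1/10$ or $L^{1/4}\Pr_1[\mathcal F]\ge1$. Either case gives the lower bound. ∎

Take $\Lambda=n/k$ and $w=\lfloor L^{1/3}\rfloor$. No types are prescribed in this section. Write $\mathcal D_s$ for $\mathcal D_Z$ with $Z$ a uniform set of $s$ cells. Terms $o(1)$ tend to zero as $L\to\infty$, uniformly over protocols.

**Lemma 8.** Suppose the input of site $k$ depends only on $\chi$. Let a protocol satisfying (5) accept with probability $\beta_s$ under $\mathcal D_s$. Then
$$\beta_{w-1}\ge\big(\max\{\beta_w-1/10,\,0\}\big)^2-o(1).$$

**Proof.** The right side is convex in $\beta_w$, so we may assume the protocol is deterministic. Let $O$ be its answer. Apply Lemma 7 to the channel of Lemma 5, with $\mathcal E=\{O=1\}$. The constant $\Pr[P=p]$ cancels, so (8) and (9) hold for the factors $A_\sigma,B_\sigma$ of (6).

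Fix a set $W$ of $w+1$ cells. For $e\in W$, put $r_e=r_\Sigma(X_e,Y_e)$, where $\Sigma$ is formed with $Z=W-e$ and $J=e$. Put $r_e=0$ if $e$ is bad. With $W$ fixed, $r_e$ is a fixed function of the core data, so we can also evaluate it when those data are drawn with another marking.

Write $\mathbb E_Z$ for expectation under $\mathcal D_Z$. We claim that for cells $e<f$ in $W$,
$$\mathbb E_W[r_er_f]\le\mathbb E_{W-f}[r_e]\le\mathbb E_{W-e-f}[O].\tag{10}$$

*First inequality.* Let site $i$ own $f$. Condition on $\chi$, on all the sets $K_j$, and on all matchings except $X_{\ge f}$ of site $i$. These data have the same law whether or not $f$ is marked. If $f$ is bad, then $r_f=0$ and there is nothing to prove.

Otherwise, the conditioning fixes $y=Y_f$ and the inputs of all other sites. Each history $\pi$ of link $i$ that is consistent with those inputs determines the whole run. It thus determines the value $\sigma$ of $\Sigma$ for the cell $f$. It also determines the value $\rho_\pi\ge0$ of $r_e$, since the matchings $X_{\le e}$ are fixed. The $y$-marginals of $\mu_0$ and $\mu_1$ agree, so (9) gives
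$$\sum_\pi\rho_\pi\sum_x\mu_1(x\mid y)A_\sigma(x)r_\sigma(x,y)\le\sum_\pi\rho_\pi\sum_x\mu_0(x\mid y)A_\sigma(x).$$
These are the two conditional expectations being compared.

*Second inequality.* Now let site $i$ own $e$. Condition on $(K^i,X_{<e},Y_{>e})$, whose law does not depend on the marks of $e$ and $f$. We may assume $e$ is good. Let $A'_\sigma,B'_\sigma$ be the factors in (6) when the other cells are marked by $W-e-f$ in place of $W-e$.

If site $i$ owns $f$, the mark on $f$ affects only the sampling of $X_{>e}$, so $B'_\sigma=B_\sigma$. In this case multiply (8) by $A'_\sigma(x)$ and sum over $x$. If another site owns $f$, then $A'_\sigma=A_\sigma$. In this case multiply (9) by $B'_\sigma(y)$ and sum over $y$. Both cases give
$$\sum_{x,y}\mu_1(x,y)A'_\sigma(x)B'_\sigma(y)r_\sigma(x,y)\le\sum_{x,y}\mu_0(x,y)A'_\sigma(x)B'_\sigma(y).$$
Summing over accepting $\sigma$ completes the proof of (10).

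Finally, choose $W$ uniformly, draw the data from $\mathcal D_W$, and put $\bar r=\frac1{w+1}\sum_{e\in W}r_e$. Lemma 7 gives
$$\beta_w-\eta-1/10\le\mathbb E\bar r\le1.$$
Average (10) over $W$ and over pairs $\{e,f\}$. Using $r_e\le L^{1/4}$,
$$\beta_{w-1}\ge\mathbb E\,\frac{(\sum_er_e)^2-\sum_er_e^2}{w(w+1)}\ge(\mathbb E\bar r)^2-\frac{L^{1/4}}w.$$
Both $\eta$ and $L^{1/4}/w$ are $o(1)$. ∎

**Perfect matching.** Add a twin $v'$ of each core vertex $v$, and a hub $z_c$ for each color $c$. Site $k$ holds all the triangles $\{z_{\chi(v)},v,v'\}$. Call a hub together with its triangles a *class*. Each class is connected and has odd size. It has a perfect matching after any one of its vertices is deleted.

Site $k$ also joins $L-2w$ new *apex* vertices to every hub. The remaining $n-4N-2L+2w$ vertices are even in number, and site $k$ pairs them by isolated edges.

Under $\mathcal D_{w-1}$, at least $L-2w+2$ classes are touched by no bichromatic edge. They become odd components when the $L-2w$ apex vertices are deleted. So there is no perfect matching.

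Under $\mathcal D_w$, with probability at least $1-w\eta-2w^2/L=1-o(1)$, all marked cells are good and their types are pairwise disjoint. In that event, take one bichromatic edge from each swap. Match the hubs of the other $L-2w$ classes to the apex vertices. Every class has now lost exactly one vertex, so this extends to a perfect matching.

A correct protocol thus has $\beta_w\ge3/4-o(1)$ and $\beta_{w-1}\le1/4$. If it satisfied (5), Lemma 8 would give $1/4\ge0.65^2-o(1)$. This is false for large $L$.

**Components.** Give site $k$ only the triangles, and let $n_0=n-4N-L$ be the number of vertices outside the classes. Under $\mathcal D_w$ there are $n_0+L-w$ components with probability $1-o(1)$. Under $\mathcal D_{w-1}$ there are always more. Lemma 8 gives the same contradiction. ∎

## 6. Proof of Theorem 3

We use the following *greedy protocol*. The coordinator visits the sites in turn and sends each the $n$-bit vector of matched vertices. The site greedily adds edges and returns only the added edges. This finds a maximal matching with $O(kn+n\log n)$ bits.

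### Part (a), upper bound

Greedy suffices if $\alpha>1/160$ or $n$ is bounded, so assume neither holds. We may also assume $\nu\ge1$. Fix a maximum matching $M^*$, of which site $i$ holds $m_i$ edges. Let $\nu_i\ge m_i$ be the matching number of that site's graph. Call the site *heavy* if $m_i\ge\alpha\nu$, and *light* otherwise. The coordinator runs both procedures below and outputs the largest matching obtained.

**Procedure 1** handles the case in which heavy sites hold at least half of $M^*$. To *fetch* from site $i$ means to obtain a matching of $\min\{\nu_i,\lceil\alpha n\rceil\}$ of its edges. This costs $O(\alpha n\log n)$ bits and suffices if $\nu_i\ge\alpha\nu$.

If $\alpha\ge n^{-1/4}$, every site reports $\nu_i$, at total cost $O(k\log n)=O(\alpha^2kn)$. Fetch from a site with the largest value.

If $\alpha<n^{-1/4}$, hold two polls and fetch from the winner of each.

1. Every site reports that it is empty, or reports $\lfloor8\log_n\nu_i\rfloor$.
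2. Each of $\lceil k/\log n\rceil$ independently sampled sites reports $\nu_i$.

The polls cost $O(k+\log n)$ bits. If some $\nu_i\ge n^{-1/8}\nu$, the first winner has matching number at least $n^{-1/4}\nu\ge\alpha\nu$. Otherwise there are at least $n^{1/8}/2$ heavy sites. The second poll then misses all of them with probability at most $\exp(-n^{1/8}/(2\log n))\le1/4$.

**Procedure 2** handles the case in which light sites hold at least half of $M^*$. Sample each site independently with probability $p=160\alpha$. Abort the procedure if more than $20pk$ sites are sampled, which has probability at most $1/20$.

Use the public coins to hash the vertices independently into $h=\lceil240\alpha n\rceil$ buckets. Run greedy on the sampled sites, adding an edge only when the buckets of its endpoints are unused. Each site receives the $h$-bit vector of used buckets, and at most $h$ edges are added. The cost is
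$$O(pkh+h\log n)=O(\alpha^2kn+\alpha n\log n).$$

The number of edges of $M^*$ at sampled light sites has mean $\lambda\ge80\alpha\nu$ and variance at most $\alpha\nu\lambda$. By Chebyshev's inequality, it is at least $\lambda/2$ with probability at least $19/20$. In that event, fix $r=\lceil4\alpha\nu\rceil\le3\alpha n$ of these edges, independently of the hash.

Each fixed edge shares a bucket with another fixed edge with probability at most $4r/h\le1/20$. So with probability at least $9/10$, at least $r/2$ of them have no such collision. By maximality, each of these edges touches a used bucket at the end. An output edge uses at most two buckets, so the output has at least $r/4\ge\alpha\nu$ edges. The total failure probability is at most $1/5$.

### Part (a), lower bound

The term $\alpha^2kn$ is (1).

For the term $k$, compare the empty graph with a single edge held by site $i$. To distinguish them, the protocol must contact site $i$ with probability at least $1/2$ on the empty graph. This holds for every $i$.

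For the remaining term, give one site a uniform perfect matching of $K_{n',n'}$, where $n'=\lfloor n/2\rfloor$. Put $s=\lceil\alpha n'\rceil$. A fixed output is correct with probability at most $(n'-s)!/n'!\le(e/n')^s$. A deterministic protocol of cost $C$ has $2^{O(C)}$ possible outputs. Hence $C=\Omega(\alpha n\log n)$.

### Part (b)

Put $T=\lceil2/\varepsilon\rceil$. Maintain a matching $M$, integer labels $a(u)$ on the left and integer prices $p(v)$ on the right. Initially $M$ is empty and all values are zero. A left vertex is *active* if it is unmatched and $a(u)<T$. Repeat the following round $T+T^3$ times.

1. Use greedy to find a maximal matching $F$ among the edges $uv$ with $u$ active and $p(v)=a(u)$.
2. Increase $a(u)$ by one for every active $u$ not covered by $F$.
3. For each $uv\in F$, increase $p(v)$ by one and put $uv$ in $M$, evicting the previous partner of $v$, if any.
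4. Tell every site which values increased and which vertices are now active, using $O(n)$ bits per site.

The following invariants hold, the first by maximality of $F$:

- $a(u)\le p(v)$ for every edge $uv$;
- $p(v)=a(u)+1$ for every $uv\in M$;
- unmatched right vertices have price zero, and all prices are at most $T$.

Matched right vertices stay matched. So $|M|$ never decreases, and the matchings $F$ contain at most $T\nu$ edges in total. The cost is therefore $O(T^3kn+Tn\log n)$.

A vertex stays active for at most $T$ rounds after the start or after an eviction. There are at most $T\nu$ evictions. So the numbers of active vertices in the rounds after round $T$ sum to at most $T^2\nu$. Some round therefore starts with at most $\nu/T$ active vertices.

At that moment there are $\nu-|M|$ vertex-disjoint augmenting paths. At most $\nu/T$ of them start at an active vertex. Every other one starts at a left vertex with label $T$ and ends at a right vertex with price zero. By the invariants, such a path contains at least $T$ edges of $M$. Hence $\nu-|M|\le2\nu/T\le\varepsilon\nu$. ∎
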